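\documentclass[]{revtex4}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\bfm}[1]{\mbox{\boldmath$#1$}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{The isochronous surface of an arbitrary relativistic wave packet: sharp bounds on early arrival}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
I show, without a paraxial, Gaussian or far-field approximation, that a
free relativistic wave packet follows the classical isochronous sphere,
and I bound the part that runs ahead of it. For a packet produced inside
a ball, the supremum of the probability outside the light cone is exactly
$1/4$, for every mass, radius and time of flight. For a source and a
detector of arbitrary shapes, I obtain an explicit bound whose
exponential rate is optimal.
\end{abstract}

\maketitle

\section{Introduction}

The early arrival of neutrinos reported by OPERA in 2011, and later traced
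to instrumental effects \cite{OPERA}, led Naumov and Naumov to propose
that the edge of a wide, flat wave packet reaches an off-axis detector
ahead of time \cite{Naumov}. Bernard answered that a massless, paraxial,
Gaussian beam becomes spherical far from its source, so that the quantum
and classical isochronous surfaces agree asymptotically \cite{Bernard}.
Li and Qian noted that such a beam has no longitudinal localization. They
recovered the curvature for a localized Gaussian packet, with an expansion
that is practical for a limited propagation time \cite{LiQian}.

The agreement cannot be exact, since a localized positive-energy packet
leaks out of its light cone at once \cite{Hegerfeldt}. This leak was
estimated by Ruijsenaars \cite{Ruijsenaars} and has been computed for
particular one-dimensional packets \cite{EM,GM}; the largest value
tabulated in Ref.~\cite{GM} is $4.4\%$. The strongest general bound that I
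know of is due to Breteaux, Faupin and Grasselli \cite{BFG}. With
$\hbar=c=1$, the amplitude to go in a time $t$ between two regions a
distance $d$ apart is at most $e^{-m(d-t)}$ if both are convex, and at
most $C(1+m^2d^2)^{3/2}e^{-m(d-t)}$ in general. These bounds allow for an
external potential, but they give no information at the front $d=t$, or
for $m=0$.

In this note I treat an arbitrary free packet at an arbitrary distance.
\begin{itemize}
\item The asymptotic statement of Ref.~\cite{Bernard} becomes an
inequality that is valid at all times, with optimal constants (Result 1).
\item For regions of any shape, the exponent $m(d-t)$ is replaced by the
optimal one, $m\sqrt{d^2-t^2}$, with a prefactor smaller than one. A second
bound does not involve the mass (Result 2).
\item The largest possible leak through the spherical front is determined
exactly, for localized packets (Result 3) and for packets with tails
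(Result 4).
\end{itemize}

\section{Wave packet propagation: beyond the paraxial approximation}

Consider a free particle of mass $m\ge0$ and positive energy. Its state
$\psi\in L^2(\mathbb{R}^3)$, with $\|\psi\|=1$, evolves as
\begin{equation}
\psi_t=e^{-it\omega}\psi,\qquad \omega=\sqrt{p^2+m^2},\qquad t\ge0 .
\end{equation}
I write $r=|\bfm x|$, $p=|\bfm p|$, $\bfm v=\bfm p/\omega$ and
$v=|\bfm v|$. As in Refs.~\cite{LiQian,GM,BFG}, the position density is
$|\psi_t|^2$, which is that of Newton and Wigner \cite{NW}. In the
Foldy--Wouthuysen representation, spin only adds components that evolve in
the same way, and it changes none of the bounds. (With the usual Dirac
density there is no leak to bound \cite{EM}, but no positive-energy state
is confined to a bounded source either.)

\subsection{The radius of the packet}

Assume that $\|r\psi\|<\infty$ and work in momentum space, where
$\bfm x=i\nabla_p$. The position along the direction of motion is
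\begin{equation}
D=i\left(\frac{\partial}{\partial p}+\frac1p\right).
\end{equation}
For smooth $\chi$ with compact support we have
$|\partial_p(p\chi)|^2=p^2|\partial_p\chi|^2+\partial_p(p|\chi|^2)$.
Integrating over $p$ and over directions gives
\begin{equation}
\|D\chi\|=\|\partial_p\chi\|\le\|r\chi\| . \label{eq:D}
\end{equation}
An integration by parts shows that $D$ is symmetric. Both properties
extend by density to the domain of $r$.

The Heinz--Kato inequality \cite{Kato} states that if $A\ge0$ is
self-adjoint, and $D$ is symmetric with $\|D\chi\|\le\|A\chi\|$ on the
domain of $A$, then $|\langle\chi,D\chi\rangle|\le\langle\chi,A\chi\rangle$
on that domain. Take $A=r$ and $\chi=\psi_t$, which is in the domain because
$\omega$ is a Lipschitz function of $\bfm p$. Since
$D\psi_t=e^{-it\omega}(D+tv)\psi$, the mean radius obeys
\begin{equation}
\langle\psi_t,r\psi_t\rangle\ \ge\ \langle\psi,D\psi\rangle
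+t\langle\psi,v\psi\rangle . \label{eq:first}
\end{equation}
The second moment is given by the known spreading formula \cite{AJ},
\begin{equation}
\|r\psi_t\|^2=\|(\bfm x+t\bfm v)\psi\|^2
=\|r\psi\|^2+2t\,\re\langle v\psi,D\psi\rangle+t^2\|v\psi\|^2 ,
\label{eq:second}
\end{equation}
where the term $i/p$ of $D$ does not contribute to the real part. For any
reference speed $u\ge0$, Eqs.~(\ref{eq:first}) and (\ref{eq:second}) give
\begin{equation}
\|(r-ut)\psi_t\|^2\le\|r\psi\|^2
+2t\,\re\langle(v-u)\psi,D\psi\rangle+t^2\|(v-u)\psi\|^2 .
\end{equation}
By Eq.~(\ref{eq:D}), the middle term is at most
$2t\,\|(v-u)\psi\|\,\|r\psi\|$, which completes a square.

The effect of the transverse size can be isolated when
$\|r^2\psi\|<\infty$. Let
\begin{equation}
\xi=\tfrac12(\bfm x\cdot\bfm v+\bfm v\cdot\bfm x)
=\bfm v\cdot\bfm x+\frac{i(3-v^2)}{2\omega}.
\end{equation}
Here $\psi/\omega$ is square integrable even for $m=0$, by Hardy's
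inequality. Applying $-\nabla_p^2$ to $e^{-it\omega}\psi$, we get
\begin{equation}
(r^2-t^2)\psi_t=e^{-it\omega}\left(r^2+2t\xi-t^2m^2/\omega^2\right)\psi .
\end{equation}
The advance over a light signal from the origin, $(r-t)_+=\max(r-t,0)$,
satisfies $(r-t)_+\le|r^2-t^2|/2t$. We have therefore obtained the
following.

\medskip\noindent{\bf Result 1.} {\em For every packet with the moments
assumed above, every $m\ge0$, $u\ge0$ and $t>0$,}
\begin{align}
\|(r-ut)\psi_t\|&\le\|r\psi\|+t\,\|(v-u)\psi\| , \label{eq:shell}\\
\|(r-t)_+\psi_t\|&\le\|\xi\psi\|+\frac{\|r^2\psi\|}{2t}
+\frac t2\left\|\frac{m^2}{\omega^2}\psi\right\| . \label{eq:advance}
\end{align}

For $m=0$ and $u=1$, Eq.~(\ref{eq:shell}) says that the r.m.s.\ distance
from the particle to the sphere $r=t$ never exceeds the r.m.s.\ radius of
the source. This is similar in spirit to Morawetz's conformal energy
estimate for the wave equation \cite{Morawetz}. Neither coefficient in
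Eq.~(\ref{eq:shell}) can be lowered: let $t\to0$ for the first, and use
Eq.~(\ref{eq:second}) with $u=0$ and $t\to\infty$ for the second.

\subsection{A source and a detector of any shape}

Let the source $X$ and the detector $Y$ be measurable sets at a distance
at least $d$ from each other, and let $1_X$, $1_Y$ be the projectors onto
them. For $0<t\le d$, define
\begin{equation}
N=\|1_Y\,e^{-it\omega}\,1_X\|,\qquad \delta=d-t,\qquad s=\sqrt{d^2-t^2}.
\end{equation}
Thus $N^2$ is the supremum, over all packets produced in $X$, of the
probability to be in $Y$ at time $t$. In this subsection $t<d$.

I use finite propagation speed in the form of Ref.~\cite{CGT}. If $g$ is
an even entire function of exponential type at most $d$, bounded on the
real axis, then
\begin{equation}
1_Y\,g(\omega)\,1_X=0 . \label{eq:causal}
\end{equation}
Indeed, such a function obeys $|g(z)|\le Me^{d|\im z|}$. For complex
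$\bfm p$ we have $2(\im\omega)^2=|\omega^2|-\re\omega^2\le2|\im\bfm p|^2$.
Hence $g(\omega)$ is entire in $\bfm p$ and bounded by $Me^{d|\im\bfm p|}$,
and by the Paley--Wiener--Schwartz theorem its convolution kernel is
supported in the ball of radius $d$. Applying this to
$g((1-\epsilon)\omega)$ and taking the strong limit $\epsilon\to0$ gives
Eq.~(\ref{eq:causal}).

The first bound adapts the function-theoretic method of Fredenhagen's
proof of the cluster theorem \cite{Fredenhagen}. Take unit vectors $\psi$
and $\phi$ supported in $X$ and $Y$, and set
$h(z)=\langle\phi,e^{-iz\omega}\psi\rangle$ for $\im z\le0$.
\begin{itemize}
\item The function $h$ is continuous, and analytic for $\im z<0$. Since
$\omega\ge m$, it obeys $|h(z)|\le e^{-m|\im z|}$.

\item Equation (\ref{eq:causal}) with $g=\cos\tau\omega$ gives
$h(\tau)=-h(-\tau)$ for $-d<\tau<d$. By Morera's theorem, setting
$h(z)=-h(-z)$ extends $h$ analytically to the plane cut along
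$(-\infty,-d]$ and $[d,\infty)$. The bound is preserved, and $h(0)=0$.

\item On the cut plane let $s(z)=\sqrt{d^2-z^2}$, with $\re s>0$. Then
$2(\re s)^2=|s^2|+\re s^2\le2d^2+2(\im z)^2$, so that
$H(z)=h(z)e^{ms(z)}$ is bounded by $e^{md}$. As $z$ approaches a cut,
$\re s\to0$ and $\limsup|H|\le1$. The Phragm\'en--Lindel\"of principle
then gives $|H|\le1$ everywhere.

\item The map $\zeta=z/(d+s(z))$, with inverse $z=2d\zeta/(1+\zeta^2)$,
sends the cut plane conformally onto the unit disc and fixes $0$.
Schwarz's lemma gives $|H|\le|\zeta|$. At $z=t$ this reads
$|h(t)|\le t\,e^{-ms}/(d+s)$.
\end{itemize}

The second bound uses the energy spectrum instead of the mass. Choose
$E>0$, put $b=\delta/2$, and define
\begin{equation}
j(\omega)=\frac{\sin\big(b\sqrt{\omega^2-E^2}\big)}{\sqrt{\omega^2-E^2}},
\qquad
S(\omega)=\int_0^\omega j^2\Big/\int_0^\infty j^2 .
\end{equation}
The function $j$ is the Fourier transform of Kaiser's window
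\cite{Kaiser}. It is even, real on the real axis, square integrable and
entire of type $b$. Hence $S$ is odd and of type at most $\delta$, and it
increases from $0$ to $1$ on $[0,\infty)$. Equation (\ref{eq:causal})
applies to $g=\cos t\omega-iS(\omega)\sin t\omega$, so that for $\psi$
supported in $X$
\begin{equation}
\|1_Y\psi_t\|^2\le\|(e^{-it\omega}-g(\omega))\psi\|^2
\le\|(1-S(\omega))\psi\|^2\le F(E)+(1-S(E))^2 .
\end{equation}
Here $F(E)$ is the probability that the energy is below $E$. With
$q=\sqrt{\omega^2-E^2}$ we have $d\omega\le dq$, and so
\begin{equation}
\int_E^\infty j^2\,d\omega\le\int_0^\infty\frac{\sin^2bq}{q^2}\,dq
=\frac{\pi b}{2}.
\end{equation}
The Fourier transform of $j$ is supported in $[-b,b]$, so the
Cauchy--Schwarz inequality gives
\begin{equation}
\int_0^\infty j^2\,d\omega\ge\frac{\pi}{2b}\,j(0)^2
=\frac{\pi}{2b}\,\frac{\sinh^2bE}{E^2}.
\end{equation}
The ratio of these two estimates is $1-S(E)\le(bE/\sinh bE)^2$.

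\medskip\noindent{\bf Result 2.} {\em For a source and a detector of any
shape, and $0<t<d$,}
\begin{equation}
N\le\frac{t}{d+\sqrt{d^2-t^2}}\;e^{-m\sqrt{d^2-t^2}} . \label{eq:any}
\end{equation}
{\em Moreover, for every packet produced in $X$, every $m\ge0$ and every
$E>0$,}
\begin{equation}
\|1_Y\psi_t\|^2\le F(E)+\left(\frac{E\delta/2}{\sinh(E\delta/2)}\right)^4 .
\label{eq:spectrum}
\end{equation}

\subsection{The leak through the front}

Both bounds become trivial as $d\to t$, and there the geometry has to be
used. For $\re\tau>0$, the kernel of $e^{-\tau\omega}$ between two points
a distance $R$ apart is $\tau G(R^2+\tau^2)$ \cite{LiebLoss}, where
\begin{equation}
G(\sigma^2)=\frac{m^2K_2(m\sigma)}{2\pi^2\sigma^2}
\end{equation}
and $K_\nu$ is the modified Bessel function. For $m=0$, all formulas are
understood as limits. Letting $\tau\to it$, the kernel of $e^{-it\omega}$
for $R>t$ is $ik(R)$, with
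\begin{equation}
k(R)=t\,G(R^2-t^2)>0 .
\end{equation}
It is enough to prove upper bounds on $N$ for $d>t$. The case $d=t$ then
follows by letting $t$ increase to $d$, since $e^{-it\omega}$ is strongly
continuous.

The positivity of $k$ shows first that the exponent in Eq.~(\ref{eq:any})
is optimal. Let $X$ and $Y$ be open, at a distance exactly $d>t$. They
contain two small balls whose points are all within $d+\epsilon$ of each
other. Taking $\psi$ and $\phi$ constant on these balls gives
$N\ge C_\epsilon\,k(d+\epsilon)$, because $k$ is decreasing, with
$C_\epsilon>0$ independent of $m$. As $\ln K_2(x)\sim-x$ for large $x$, and
$\epsilon$ is arbitrary, we conclude with Eq.~(\ref{eq:any}) that
\begin{equation}
\lim_{m\to\infty}\frac1m\ln N=-\sqrt{d^2-t^2}. \label{eq:rate}
\end{equation}

Next, integrate $k$ over a plane at a distance $z>t$. With
$\sigma=\sqrt{z^2-t^2}$, this yields the familiar one-dimensional kernel
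\begin{equation}
k_1(z)=2\pi\int_z^\infty Rk(R)\,dR=\frac{mtK_1(m\sigma)}{\pi\sigma}
=\frac1\pi\int_m^\infty e^{-\kappa z}
\sinh\big(t\sqrt{\kappa^2-m^2}\big)\,d\kappa . \label{eq:k1}
\end{equation}
To check the last form, put $\kappa=m\cosh\theta$, $z=\sigma\cosh\eta$ and
$t=\sigma\sinh\eta$. It becomes
$(m/2\pi)\int_{-\infty}^{\infty}e^{-m\sigma\cosh(\theta-\eta)}\sinh\theta\,d\theta
=(m/\pi)K_1(m\sigma)\sinh\eta$, as required. The same substitution shows
that $\kappa d-t\sqrt{\kappa^2-m^2}\ge ms$. Using $\sinh x\le e^x/2$ in
Eq.~(\ref{eq:k1}), we find for all $y>0$
\begin{equation}
k_1(d+y)\le\frac{e^{-ms}}{2\pi}\int_0^\infty e^{-\kappa y}d\kappa
=\frac{e^{-ms}}{2\pi y}. \label{eq:key}
\end{equation}
This is combined with Hilbert's inequality \cite{HLP},
\begin{equation}
\int_0^\infty\!\!\int_0^\infty\frac{f_1(y)f_2(y')}{y+y'}\,dy\,dy'
\le\pi\|f_1\|\,\|f_2\| , \label{eq:hilbert}
\end{equation}
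in three geometries. As before, $h(t)=\langle\phi,\psi_t\rangle$.
\begin{itemize}
\item {\em Two convex sets.} For a suitable $z$ axis, $X\subset\{z\le0\}$
and $Y\subset\{z\ge d\}$. Let $f_1(y)$ be the $L^2$ norm of $\phi$ on the
plane $z=d+y$, and $f_2(y')$ that of $\psi$ on the plane $z=-y'$. Both
functions have norm one. Young's inequality in the transverse variables
gives
\begin{equation}
|h(t)|\le\iint k_1(d+y+y')f_1(y)f_2(y')\,dy\,dy' , \label{eq:reduce}
\end{equation}
which is at most $\frac12e^{-ms}$ by Eqs.~(\ref{eq:key}) and
(\ref{eq:hilbert}).

\item {\em A ball and its whole exterior}, $X=\{r\le a\}$ and
$Y=\{r\ge a+d\}$. For unit vectors $\bfm n$ and $\bfm n'$,
\begin{equation}
\int k(|r\bfm n-r'\bfm n'|)\,d\Omega'
=\frac{2\pi}{rr'}\int_{r-r'}^{r+r'}Rk(R)\,dR
=\frac{k_1(r-r')-k_1(r+r')}{rr'} . \label{eq:angular}
\end{equation}
The angular kernel is positive and symmetric. By Schur's test, its norm on
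the unit sphere is therefore at most $k_1(r-r')/rr'$. Put $r=a+d+y$ and
$r'=a-y'$, and let $f_1$ and $f_2$ be the angular $L^2$ norms of $r\phi$
and $r'\psi$. We get Eq.~(\ref{eq:reduce}) again, and the same bound.

\item {\em A slab and both of its sides}, $X=\{|z|\le a\}$ and
$Y=\{|z|\ge a+d\}$. The transverse reduction leaves the kernel
$k_1(|z-z'|)$, which is the one-dimensional problem of Refs.~\cite{EM,GM}.
Move each half of $Y$ inwards by $d$. By Eq.~(\ref{eq:key}), for
$|z'|<a<|z|$ the kernel is then at most
$\frac12e^{-ms}\,\mathrm{sgn}(z)/\pi(z-z')$. The Hilbert transform, whose
kernel is $1/\pi(z-z')$, is unitary, so the bound is once more
$\frac12e^{-ms}$.
\end{itemize}

Now take the ball with $d=t$, and consider the spherically symmetric states
\begin{equation}
\psi=\frac{f(a-r)}{\sqrt{4\pi}\,r},\qquad
\phi=\frac{f(r-a-t)}{\sqrt{4\pi}\,r},\qquad
f(y)=\frac{1}{\sqrt{\Lambda y}}\ \ \text{for}\ \ \epsilon^2<y<\epsilon ,
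\label{eq:trial}
\end{equation}
where $f=0$ elsewhere, $\epsilon$ is small and $\Lambda=\ln(1/\epsilon)$,
in any fixed unit of length. They have norm one. By
Eq.~(\ref{eq:angular}),
\begin{equation}
|h(t)|=\iint\big[k_1(t+y+y')-k_1(2a+t+y-y')\big]f(y)f(y')\,dy\,dy' .
\end{equation}
The second term is at most $k_1(a+t)(\int f)^2\le4\epsilon\,k_1(a+t)/\Lambda$
in size, and tends to zero with $\epsilon$. In the first term,
Eq.~(\ref{eq:k1}) and $K_1(x)\sim1/x$ give $2\pi y\,k_1(t+y)\to1$ as
$y\to0$, whatever the mass. Finally, in logarithmic variables,
\begin{equation}
\iint\frac{f(y)f(y')}{y+y'}\,dy\,dy'
=\frac1\Lambda\int_0^\Lambda\!\!\int_0^\Lambda
\frac{d\lambda\,d\lambda'}{2\cosh\frac12(\lambda-\lambda')}
\ \longrightarrow\ \pi .
\end{equation}
Hence $|h(t)|\to1/2$.

For a slab or for two half-spaces, place the same $f$ on two facing
boundaries and multiply it by a normalized transverse Gaussian. As the
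Gaussian becomes infinitely wide, Eq.~(\ref{eq:reduce}) becomes an
equality by dominated convergence, and the limit $\epsilon\to0$ again
gives $1/2$.

\medskip\noindent{\bf Result 3.} {\em For two convex sets, for a ball and
its exterior, and for a slab and its exterior,}
\begin{equation}
N\le\tfrac12\,e^{-m\sqrt{d^2-t^2}},\qquad 0<t\le d . \label{eq:half}
\end{equation}
{\em At $d=t$ there is equality for the ball, for the slab and for two
half-spaces. In particular, for all $a>0$, $t>0$ and $m\ge0$,}
\begin{equation}
\sup_{\psi\ \text{supported in}\ r\le a}\
\int_{r>a+t}|\psi_t|^2\,d^3x=\frac14 . \label{eq:quarter}
\end{equation}

A weaker bound holds when $X$ is any convex set and $Y$ is arbitrary. Since
$k>0$, we may assume $\psi\ge0$. Integrating $e^{-\tau\omega}$ over $\tau$
and taking a gradient shows that $\bfm v\,e^{-\tau\omega}$ has the kernel
$i(\bfm x-\bfm x')G(R^2+\tau^2)$. For $R>t$, the kernel of
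$\bfm v\cos t\omega$ is therefore $i(\bfm x-\bfm x')k(R)/t$. For
$\bfm x\in Y$, convexity provides a unit vector $\bfm n$ such that
$\bfm n\cdot(\bfm x-\bfm x')\ge d$ for all $\bfm x'\in X$. On $Y$ we thus
have $|\bfm v\cos(t\omega)\psi|\ge(d/t)|\psi_t|$, and also
$|\sin(t\omega)\psi|=|\psi_t|$ by Eq.~(\ref{eq:causal}). As
$v^2\cos^2t\omega+\sin^2t\omega\le1$, it follows that
\begin{equation}
N^2\le\frac{t^2}{t^2+d^2}\le\frac12 . \label{eq:convex}
\end{equation}
I do not know whether this $1/2$ can be lowered to $1/4$ for every convex
source.

\subsection{Packets with tails}

A Gaussian packet is not confined to a bounded source. For an arbitrary
packet, let $P_0=\sin^2\beta$ be the probability to be outside $X$ at time
$0$, and let $P_t=\sin^2\gamma$ be the probability to be in $Y$ at time $t$.
Write $N=\sin\alpha$, with all three angles in $[0,\pi/2]$.

Let $\chi_1$ and $\chi_2$ be the normalized projections of $\psi$ by $1_X$
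and by $e^{it\omega}1_Ye^{-it\omega}$. (If either projection vanishes, the
bounds below are trivial.) The angle $\arccos|\langle\cdot,\cdot\rangle|$ is
a metric on rays. It equals $\beta$ between $\chi_1$ and $\psi$, it equals
$\pi/2-\gamma$ between $\psi$ and $\chi_2$, and it is at least
$\pi/2-\alpha$ between $\chi_1$ and $\chi_2$. The triangle inequality gives
$\gamma\le\alpha+\beta$, and so
\begin{equation}
P_t-P_0=\sin(\gamma-\beta)\sin(\gamma+\beta)\le N .
\end{equation}
Conversely, choose unit vectors $\chi_1$ and $\chi_2$ in the ranges of the two
projectors, with a real overlap $\mu$ as close to $N$ as we wish. The
normalized sum of $\chi_1$ and $\chi_2$ has $P_t\ge(1+\mu)/2$ and
$P_0\le(1-\mu)/2$, so that $P_t-P_0\ge\mu$.

\medskip\noindent{\bf Result 4.} {\em For every packet,
$\arcsin\sqrt{P_t}\le\arcsin N+\arcsin\sqrt{P_0}$, and the supremum of
$P_t-P_0$ is $N$. In particular, for all $a>0$, $t>0$ and $m\ge0$,}
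\begin{equation}
\sup_\psi\left[\int_{r>a+t}|\psi_t|^2\,d^3x
-\int_{r>a}|\psi|^2\,d^3x\right]=\frac12 .
\end{equation}
The bracket is never positive for a classical ensemble. Its supremum is
the largest violation, on a ball, of the causality condition of Eckstein
and Miller \cite{EM}.

\section{Discussion}

Let us put in the numbers of the original debate: a baseline
$t\simeq730$~km, an energy of 10~GeV, and an advance of 60~ns, that is
$\delta\simeq18$~m.
\begin{itemize}
\item {\em Transverse size.} Take
$\psi\propto\exp(-\rho^2/w_0^2-z^2/\ell^2+ip_0z)$, where $\rho$ is the
transverse radius and $1/p_0\ll\ell\ll w_0$. Then
$\|\xi\psi\|\le\ell/2+\frac12\|(w_0^2p_\perp^2+3)\psi/\omega\|$, and the
last term is of order $1/p_0$. The mass term of Eq.~(\ref{eq:advance}) is
about $4\times10^{-17}$~m for $m=0.1$~eV. The width enters through
$\|r^2\psi\|/2t\simeq w_0^2/(2\sqrt2\,t)$, which is $0.5~\mu$m for
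$w_0=1$~m.

For a thin packet, an r.m.s.\ advance of 18~m thus requires
$w_0\gtrsim6$~km {\em at production}. Kilometre widths are indeed assumed
in Ref.~\cite{Naumov}. Part of such a packet starts out closer to an
off-axis detector than its centre does, so its early arrival involves no
superluminal motion.

\item {\em Mass.} For $m=0.01$~eV, the probability bound of
Ref.~\cite{BFG} for convex regions is
$e^{-2m\delta}\simeq\exp(-2\times10^6)$. Here $s\simeq5.1$~km, and
Eq.~(\ref{eq:any}) gives about $\exp(-5\times10^8)$ for regions of any
shape.

\item {\em Energy.} The lightest neutrino may be massless, in which case
Eq.~(\ref{eq:spectrum}) is the useful bound. With $E=1~\mu$eV we have
$E\delta/2\simeq45.6$. The probability to be 60~ns ahead of the light cone
of the source is then at most the probability to have an energy below
$1~\mu$eV, plus $10^{-71}$. The leak beyond a fixed distance is controlled
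by the soft end of the spectrum. This is in line with the decrease of the
leak with mean momentum that was observed numerically in Ref.~\cite{GM}.

\item {\em The front.} The examples of Refs.~\cite{EM,GM} suggest that the
leak is small and transient. By Eq.~(\ref{eq:quarter}), its worst case over
all packets is $1/4$ at every time. The states (\ref{eq:trial}) that
approach this value are concentrated at the surface of the source, on
scales far below the Compton length, and they do not describe an
accelerator beam.
\end{itemize}

All of these statements concern free propagation and absolute
probabilities. They do not replace the bounds of Ref.~\cite{BFG} when a
potential is present.

\section{Conclusion}

A free relativistic packet of any shape stays near the classical
isochronous sphere at all times. Its r.m.s.\ distance from that sphere is
at most the size of the source plus the classical effect of the spread in
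speed. The conclusion of Ref.~\cite{Bernard} therefore needs neither a
Gaussian profile, nor the paraxial approximation, nor a vanishing mass.

For a packet produced in a ball, at most one quarter of the probability
lies ahead of the light front, and this constant cannot be improved.
Further ahead, the probability is at most $e^{-2m\sqrt{d^2-t^2}}$ in any
geometry, and this rate cannot be improved either.

\end{document}
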